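\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\PS}{\operatorname{Proj\,Sym}}
\newcommand{\ov}{\mathcal{O}_V}
\newcommand{\oc}{\mathcal{O}_C}
\newcommand{\kv}{\mathcal{K}_V}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\nc}{\mathbb{C}}
\newcommand{\nd}{\mathbb{D}}
\newcommand{\nl}{\mathbb{L}}
\newcommand{\np}{\mathbb{P}}
\newcommand{\nz}{\mathbb{Z}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\lb}{[[}
\newcommand{\rb}{]]}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
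\newtheorem{rem}[thm]{Remark}

\title[Residual relations for Hilbert schemes of curves]{Residual relations for virtual fundamental classes of Hilbert schemes of curves on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
D\"urr and Okonek showed that an integral curve $C$ of class $c$ on a surface $V$ relates the virtual fundamental classes $\lb \Hilb^m_V\rb$ and $\lb \Hilb^{m-c}_V\rb$, provided that $m\cdot c$ lies outside the interval $[0,2p_a(C)-2]$.

We prove relations in the integral Chow group which hold for every effective divisor $C$ and every class $m$. Each contains one further term, the virtual class of an explicit residual scheme. Apart from two special configurations, we decide exactly when this term vanishes. We also find all relations with coefficients from the Jacobian which a smooth curve imposes on every surface containing it.
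\end{abstract}
\maketitle

\section{Introduction}
Let $V$ be a smooth connected projective surface over $\nc$ with canonical class $k$. D\"urr, Kabanov and Okonek \cite{dko} endowed the Hilbert scheme $\Hilb^m_V$ of divisors of class $m\in H^2(V,\nz)$ with a virtual fundamental class $\lb\Hilb^m_V\rb$ of dimension $d(m):=\frac{m(m-k)}{2}$. Adding a curve $C$ of class $c$ defines an embedding $\iota:\Hilb^{m-c}_V\to\Hilb^m_V$. The main theorem of D\"urr and Okonek \cite[Thm.3]{do}, an algebraic counterpart of a relation of Ozsv\'ath and Szab\'o \cite{os1}, expresses one of the classes $\lb\Hilb^m_V\rb$, $\iota_*\lb\Hilb^{m-c}_V\rb$ through the other. It has two hypotheses:
\begin{itemize}
\item[i)] The curve $C$ is reduced and irreducible.
\item[ii)] Either $m\cdot c<0$ or $m\cdot c>2p_a(C)-2$.
\end{itemize}
The purpose of this note is to remove both.

Let $C$ be any nonzero effective divisor. Write $\nd\subset\Hilb^m_V\times V$ for the universal divisor and $\pi$ for the projection to $\Hilb^m_V$, and put
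\[
E:=R\pi_*\bigl(\co(\nd)|_{\Hilb^m_V\times C}\bigr),\qquad r:=\rk E=d(m)-d(m-c).
\]
We consider two \emph{residual schemes} $\nu^\pm:\Res^\pm\to\Hilb^m_V$. The fibre of $\Res^+$ over $D$ consists of the lines in $H^0(\oc(D))$ which contain the restriction of the equation of $D$. The fibre of $\Res^-$ consists of all lines in $H^0(\omega_C(-D))$.

\setcounter{thm}{2}
\begin{thm}
Let $V$ be a surface, $C\subset V$ a nonzero effective divisor, and $m\in H^2(V,\nz)$ any class. The schemes $\Res^\pm$ carry virtual fundamental classes, and in $A_*(\Hilb^m_V)$ we have
\begin{itemize}
\item[i)] $\lb\Hilb^m_V\rb=c_{-r}(-E)\cap\iota_*\lb\Hilb^{m-c}_V\rb+\nu^+_*\lb\Res^+\rb$,
\item[ii)] $\iota_*\lb\Hilb^{m-c}_V\rb=c_r(E)\cap\lb\Hilb^m_V\rb+(-1)^{r+1}\nu^-_*\lb\Res^-\rb$.
\end{itemize}
\end{thm}

Under the hypotheses of \cite{do} one of the residual schemes is empty, and one recovers their theorem. In general we say that the \emph{pure relation} holds if the last term vanishes in i) when $r\le0$, and in ii) when $r\ge0$. The numerical hypothesis of \cite{do} reads $|r|\ge p_a(C)$. On surfaces with $p_g=0$ the true threshold turns out to be the irregularity $q$ of the surface.

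\setcounter{thm}{9}
\begin{thm}
Suppose that $p_g(V)=0$, that $m$ is effective, and that $d(m)\ge0$ and $d(m-c)\ge0$.
\begin{itemize}
\item[i)] If $|r|\ge q$, then the pure relation fails if and only if $\lb\Hilb^m_V\rb$ and $\lb\Hilb^{k+c-m}_V\rb$ are both nonzero.
\item[ii)] If $|r|<q$ and $V$ is birationally ruled with fibre class $f$, then it fails when $c\cdot f>0$, and holds when $c\cdot f=0$ and $C$ is connected.
\end{itemize}
\end{thm}

A third part of this theorem treats the remaining possibility $q=1$, $r=0$, and Thm.~\ref{thm:pg} treats surfaces with $p_g>0$. There are two configurations in which Thm.~\ref{thm:main} applies but we give no criterion for the pure relation. One is that of a disconnected divisor in the fibres of a ruled surface, with $q\ge2$ and $|r|<q$. The other is $d(m)=d(m-c)=0$ on a surface with $\chi(\ov)=0<p_g(V)$. Finally, Thm.~\ref{thm:all} lists all relations with coefficients from the Jacobian which a smooth curve imposes universally.

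Let us indicate the connection with earlier work. The Poincar\'e invariants of \cite{dko} are Seiberg-Witten invariants by a theorem of Chang and Kiem \cite{ck}. They therefore satisfy the higher type relations of Ozsv\'ath and Szab\'o \cite{os2}, which are numerical statements and which we discuss in section 5. On the level of cycle classes, Gholampour and Thomas \cite[Thm.3.5]{gt} and Dominguez and Gholampour \cite[Thm.1.1]{dg} proved comparison formulas for general degeneracy loci. These assume that the complex playing the role of $E$ is a vector bundle placed in a single degree.

Zero loci of sections of two-term complexes were studied by Oh and Thomas \cite{ot}, following the $p$-field construction of Chang and Li \cite{cl}. In Gromov-Witten theory, Chen, Janda and Ruan \cite{cjr} and Oh \cite{oh} express correction terms by reduced virtual classes at infinity of a space of $p$-fields. The class $\lb\Res^-\rb$ is of this kind, and Thm.~\ref{thm:main} ii) should be regarded as the form which their idea takes for Hilbert schemes. Our proof does not use these results. It obtains i) and ii) together from one computation with generic matrices.

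\setcounter{thm}{0}
\section{Residual schemes and their virtual fundamental classes}
Throughout, a surface is a smooth connected complex projective surface, and a curve is a nonzero effective divisor. We may and do assume $m\in NS(V)$. Chow groups have integer coefficients, $\np(W)$ is the bundle of lines in $W$, and $c_i=0$ for $i<0$. Pull-backs of bundles and of Chern classes are often suppressed. We write $e(W)$ for the top Chern class of a vector bundle, and for a $K$-theory class $W$ we put
\[
e_t(W):=\sum_{i\ge0}c_i(W)\,t^{\rk W-i}.
\]
This Laurent series in $t^{-1}$ is multiplicative in $W$, and $e_t(W\otimes L)=e_{t+c_1(L)}(W)$ for a line bundle $L$.

We will make repeated use of a consequence of Siebert's formula \cite[Thm.4.6]{si}:
\begin{itemize}
\item[(S)] On a quasi-projective scheme, the virtual class of a perfect obstruction theory depends only on the $K$-theory class $T$ of the virtual tangent complex. If $W$ is a vector bundle, then replacing $T$ by $T-W$ multiplies the virtual class by $e(W)$.
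\end{itemize}

We begin with a universal situation. Fix $a,b\ge1$, and let $E_0$, $E_1$ be the standard representations of the two factors of $\Gamma:=GL_a\times GL_b$. Put $E:=E_0-E_1$ and $r:=a-b$. In the vector space $U:=\Hom(E_0,E_1)\times E_0$ of pairs $(\varphi,v)$ consider the subschemes
\[
N':=\{v=0\}\ \stackrel{\iota}{\hookrightarrow}\ N:=\{\varphi v=0\}.
\]
Let $Q:=E_0/\co(-1)$ on $\np(E_0)$, and let $S:=\ker(E_1\to\co(1))$ on $\np(E_1^\vee)$. The smooth varieties
\begin{align*}
U^+&:=\{(\varphi,v,\ell)\in U\times\np(E_0)\mid v\in\ell\},\\
U^-&:=\{(\varphi,v,\xi)\in U\times\np(E_1^\vee)\mid \xi\varphi=0\}
\end{align*}
are cut out transversally by sections of $Q$ and of $E_0^\vee(1)$. Let $N^+\subset U^+$ be the zero scheme of the section $\varphi|_\ell$ of $E_1(1)$, and let $N^-\subset U^-$ be the zero scheme of the section $\varphi v$ of $S$. There are projective morphisms $\nu^\pm:N^\pm\to N$. We denote by $\lb N\rb$, $\lb N'\rb$, $\lb N^\pm\rb$ the localized Euler classes in the equivariant Chow groups \cite{eg}, and we set $h:=\pm c_1(\co(1))$ on $N^\pm$.

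\begin{lem}\label{lem:univ}
For every $j\ge0$ the following identities hold in $A^\Gamma_*(N)$:
\begin{align}
\nu^+_*(h^j\cap\lb N^+\rb)&=\delta_{j0}\lb N\rb-c_{j-r}(-E)\cap\iota_*\lb N'\rb,\label{eq:plus}\\
(-1)^{r+1}\nu^-_*(h^j\cap\lb N^-\rb)&=\delta_{j0}\,\iota_*\lb N'\rb-c_{j+r}(E)\cap\lb N\rb.\label{eq:minus}
\end{align}
\end{lem}
\begin{proof}
The group $\Lambda:=A^\Gamma_*(U)$ is the polynomial ring over $\nz$ in the Chern classes of $E_0$ and $E_1$. We first show that the push-forward $A^\Gamma_*(N)\to\Lambda$ is injective.

The scheme $N\setminus N'$ is cut out transversally, and it is a vector bundle over $E_0\setminus\{0\}$. Hence the $\Lambda$-module $A^\Gamma_*(N\setminus N')$ is generated by the restriction of $\lb N\rb$. Since $N'$ is a vector space, the localization sequence shows that $\lb N\rb$ and $\iota_*\lb N'\rb$ generate $A^\Gamma_*(N)$. Their images $e(E_1)$ and $e(E_0)$ are two distinct variables of $\Lambda$. So the kernel is generated by
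\[
e(E_0)\cap\lb N\rb-e(E_1)\cap\iota_*\lb N'\rb.
\]
The two terms arise from $[U]$ by applying the refined Gysin maps of the sections $v$ and $\varphi v$ in the two possible orders. They agree by \cite[Thm.6.4]{fu}, which proves injectivity.

It remains to check the identities in $\Lambda$. For a polynomial $\alpha$, integration over $\np(E_0)$ sends $\alpha(h)$ to the coefficient of $t^{-1}$ in $\alpha(t)/e_t(E_0)$. The classes $e(E_1(1))$ and $e(Q)$ are the values at $t=h$ of the polynomials $e_t(E_1)$ and $(e_t(E_0)-e(E_0))/t$. Thus the image of the left hand side of \eqref{eq:plus} is the constant term of $t^j\bigl(e_t(E_1)-e(E_0)e_t(-E)\bigr)$:
\[
\int_{\np(E_0)}h^j\,e(E_1(1))\,e(Q)=\delta_{j0}\,e(E_1)-c_{j-r}(-E)\,e(E_0).
\]
This is \eqref{eq:plus}. Replace $(E_0,E_1)$ by $(E_1^\vee,E_0^\vee)$ in the last formula and multiply by $(-1)^{a+j}$. The result is
\[
(-1)^{r+1}\int_{\np(E_1^\vee)}h^j\,e(E_0^\vee(1))\,e(S)=\delta_{j0}\,e(E_0)-c_{j+r}(E)\,e(E_1),
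\]
which is \eqref{eq:minus}.
\end{proof}

Now let $C\subset V$ be a curve of class $c$, and let $E$ and $r$ be as in the introduction. For a sufficiently ample effective Cartier divisor $Z\subset C$, the complex $E$ is represented by the map of vector bundles of positive rank
\[
\varphi:E_0:=\pi_*\bigl(\co(\nd)\otimes\oc(Z)\bigr)\longrightarrow E_1:=\pi_*\bigl(\co(\nd)\otimes\co_Z(Z)\bigr).
\]
The equation of $\nd$ gives a section $\lambda:\co\to E$, that is, a section $v$ of $E_0$ with $\varphi v=0$.

\begin{dfn}
The \emph{residual schemes} of $(m,C)$ are the closed subschemes
\begin{align*}
\Res^+&:=\{\ell\mid\varphi|_\ell=0,\ v\in\ell\}\subset\np(E_0),\\
\Res^-&:=\{\xi\mid\xi\varphi=0\}\subset\np(E_1^\vee),
\end{align*}
with their projections $\nu^\pm$ to $\Hilb^m_V$ and the classes $h:=\pm c_1(\co(1))$. Let $T:=R\pi_*\co_\nd(\nd)$ be the virtual tangent class of $\Hilb^m_V$. On $\Res^\pm$ we put
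\[
T^+:=T-E+E(1)+\co(-1)-\co,\qquad T^-:=T-E^\vee(1)+\co(1)-\co.
\]
\end{dfn}

These data do not depend on the resolution of $E$. Indeed, $\Res^-$ is $\PS\mathcal H^1(E)$, and $\Res^+$ parametrizes the fibrewise nonzero maps from a line bundle to $E$ through which $\lambda$ factors. The ranks of $T^+$ and $T^-$ are $d(m)$ and $d(m-c)$.

\begin{thm}\label{thm:main}
Let $V$ be a surface, $C\subset V$ a nonzero effective divisor, and $m\in H^2(V,\nz)$ any class. The schemes $\Res^\pm$ carry perfect obstruction theories with virtual tangent classes $T^\pm$, and in $A_*(\Hilb^m_V)$ we have
\begin{itemize}
\item[i)] $\lb\Hilb^m_V\rb=c_{-r}(-E)\cap\iota_*\lb\Hilb^{m-c}_V\rb+\nu^+_*\lb\Res^+\rb$,
\item[ii)] $\iota_*\lb\Hilb^{m-c}_V\rb=c_r(E)\cap\lb\Hilb^m_V\rb+(-1)^{r+1}\nu^-_*\lb\Res^-\rb$.
\end{itemize}
More generally, \eqref{eq:plus} and \eqref{eq:minus} hold for all $j\ge0$ with $\Hilb^m_V$, $\Hilb^{m-c}_V$, $\Res^\pm$ in place of $N$, $N'$, $N^\pm$.
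\end{thm}
\begin{proof}
We will pull back Lemma \ref{lem:univ}. In order to have compatible obstruction theories we use derived enhancements. Recall that a representable quasi-smooth morphism of derived stacks induces a perfect relative obstruction theory on the truncations, compatibly with base change and composition; see \cite{stv}.

Let $\bH^m$ be the derived moduli space of pairs $(L,s)$, where $L$ is a line bundle of class $m$ on $V$ and $s$ is a nonzero section. It is an open substack of the derived mapping stack from $V$ to $[\mathbb A^1/\mathbb G_m]$, and its truncation is $\Hilb^m_V$. If $(\cl,s)$ is the universal pair, then the tangent complex is the cone of $s:R\pi_*\co\to R\pi_*\cl$, which restricts to $R\pi_*\co_\nd(\nd)$. Hence $\bH^m$ is a quasi-smooth derived scheme, and by (S) its virtual class is $\lb\Hilb^m_V\rb$.

The objects $E$, $E_0$, $E_1$, $\varphi$, $\lambda$ are defined on $\bH^m$ by the same formulas, with $\cl$ in place of $\co(\nd)$. The fibre sequence
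\[
R\pi_*\cl(-C)\longrightarrow R\pi_*\cl\longrightarrow E
\]
shows that a null-homotopy of $\lambda$ is the same as a lift of $s$ to $\cl(-C)$. So the derived zero locus of $\lambda$ is $\bH^{m-c}$.

Take $a=\rk E_0$ and $b=\rk E_1$ in the universal situation. Let $\bN$, $\bN'$, $\bN^\pm$ be the quotients by $\Gamma$ of the derived zero loci of the sections defining $N$, $N'$, $N^\pm$. On $U^+$ the vector $v$ is a section of $\co(-1)$, and the induced map $E_1(1)\to E_1$ sends $\varphi|_\ell$ to $\varphi v$. On $U^-$ we have the inclusion $S\to E_1$. These bundle maps lift $\nu^\pm$ to morphisms $\bN^\pm\to\bN$.

The stack $\bN$ is the total space of the universal complex $E_0\to E_1$ over the smooth stack $\bN'$, and $\bN'\to\bN$ is the zero section. Therefore $(\varphi,\lambda)$ defines a representable morphism
\[
\gamma:\bH^m\longrightarrow\bN\qquad\text{with}\qquad\bH^m\times_\bN\bN'=\bH^{m-c}.
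\]
We claim that $\gamma$ is quasi-smooth. This can be tested on the fibres of the relative tangent complex at closed points $D$. Note that any morphism from a quasi-smooth derived scheme to a smooth stack is quasi-smooth. If $D\notin\Hilb^{m-c}_V$, then $v(D)\ne0$, so $\bN$ is smooth at $\gamma(D)$ and the claim follows. If $D\in\Hilb^{m-c}_V$, then by base change the fibre at $D$ is the same as for $\bH^{m-c}\to\bN'$. Here the source is quasi-smooth and the target is smooth, so the claim follows again.

We thus have a virtual pull-back $\gamma^!$. It commutes with projective push-forward and with Chern classes, and virtual pull-backs are functorial \cite[Section 4]{ma}. Each of $\lb N\rb$, $\lb N'\rb$, $\lb N^\pm\rb$ is the virtual pull-back of the fundamental class of the smooth stack $B\Gamma$. By functoriality, $\gamma^!$ sends them to the virtual classes of the quasi-smooth derived schemes
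\[
\bH^m,\qquad\bH^{m-c},\qquad\bH^m\times_\bN\bN^\pm.
\]
Comparing equations, we see that the truncation of $\bH^m\times_\bN\bN^\pm$ is $\Res^\pm$. Its virtual tangent class is $T+T_{\bN^\pm}-T_\bN$, where
\begin{align*}
T_{\bN^+}-T_\bN&=(E_0(1)-\co)-Q-E_1(1)+E_1,\\
T_{\bN^-}-T_\bN&=(E_1^\vee(1)-\co)-E_0^\vee(1)-S+E_1.
\end{align*}
This class is $T^\pm$. Applying $\gamma^!$ to Lemma \ref{lem:univ} now gives the last assertion, and i), ii) are the case $j=0$.
\end{proof}

\begin{rem}
If $C$ is integral, then $\Res^+$ is empty for $m\cdot c<0$, and $\Res^-$ is empty for $m\cdot c>2p_a(C)-2$. Together with \eqref{eq:chern} below this gives the two parts of \cite[Thm.3]{do}, the second after replacing $m$ by $m+c$. (In the exponent in part i) of that theorem, $c^2+c\cdot m$ should read $c^2+c\cdot k$.)

The proof uses little about surfaces. It applies to any section of a two-term complex of vector bundles on a quasi-smooth derived scheme with quasi-projective truncation, provided that the derived zero locus is again quasi-smooth.
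\end{rem}

\section{Relations for Poincar\'e invariants and the wall crossing formula}
Put $P:=\Pic^m_V$, and identify $\Pic^{m-c}_V$ with $P$ by tensoring with $\ov(C)$. We write $\rho$ for the map from a Hilbert scheme to the corresponding Picard variety. Fix a point $p\in V$, let $\nl$ be the Poincar\'e bundle on $P\times V$ normalized at $p$, and let $\mu$ be the projection to $P$. The complexes
\[
G':=R\mu_*\nl(-C),\qquad G:=R\mu_*\nl,\qquad F:=R\mu_*(\nl|_{P\times C})
\]
form a distinguished triangle. On any Hilbert scheme we denote by $\co(u)$ the restriction of $\co(\nd)$ to the slice over $p$, and by $u$ its first Chern class. By \cite{dko}, $\Hilb^m_V=\PS\mathcal H^0(G^\vee)$ with tautological bundle $\co(u)$, and $\co(\nd)=\nl(u)$. Hence
\[
E=F(u),\qquad T=G(u)-\chi(\ov)\cdot\co.
\]
Let $\kappa_c\in H^2(P,\nz)=\Lambda^2H^1(V,\nz)^\vee$ be the form $x\wedge y\mapsto\langle x\cup y\cup c,[V]\rangle$. In cohomology we have $c(F)=\exp(-\kappa_c)$ by \cite[Cor.2]{do}, so that
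\begin{equation}\label{eq:chern}
c_{\pm r}(\pm E)=\sum_{0\le i\le\pm r}\frac{(\mp\kappa_c)^i}{i!}\,u^{\pm r-i}\quad\text{in }H^*(\Hilb^m_V,\nz).
\end{equation}

We need the Poincar\'e invariants of \cite{dko} as elements of the Chow group. Let $\rho^-:\Hilb^{k-m}_V\to P$ be the map $D\mapsto[\kv(-D)]$.

\begin{dfn}
We define the following classes in $A_*(P)$:
\begin{align*}
\cp^+(m)&:=\sum_{j\ge0}\rho_*\bigl(u^j\cap\lb\Hilb^m_V\rb\bigr),\\
\cp^-(m)&:=(-1)^{\chi(\ov)+d(m)}\sum_{j\ge0}\rho^-_*\bigl((-u)^j\cap\lb\Hilb^{k-m}_V\rb\bigr),\\
\cR^\pm(m,C)&:=(\pm1)^{r+1}\sum_{j\ge0}\rho_*\nu^\pm_*\bigl((u+h)^j\cap\lb\Res^\pm\rb\bigr).
\end{align*}
\end{dfn}

The homology classes of $\cp^\pm(m)$ are the Poincar\'e invariants $P^\pm_V(m)$. Denote by $\tau_{\le n}$ the projection onto the cycle classes of dimension at most $n$.

\begin{thm}\label{thm:poin}
For every curve $C\subset V$ and every class $m$ we have
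\begin{itemize}
\item[i)] $\cp^+(m)=\tau_{\le d(m)}\bigl(c(-F)\cap\cp^+(m-c)\bigr)+\cR^+(m,C)$,
\item[ii)] $\cp^+(m-c)=\tau_{\le d(m-c)}\bigl(c(F)\cap\cp^+(m)\bigr)+\cR^-(m,C)$.
\end{itemize}
\end{thm}
\begin{proof}
Let $\alpha\in A^*(P)[t]$, and let $\beta(t)$ be the polynomial part of $\alpha(t)e_t(-F)$. The class $c_{j-r}(-E)$ is the constant term of $t^je_t(-E)=t^je_{t+u}(-F)$. Negative powers of $t+u$ have no constant term, so the constant term of $\alpha(t+u)e_{t+u}(-F)$ is $\beta(u)$. Thus Thm.~\ref{thm:main} gives
\begin{equation}\label{eq:alpha}
\nu^+_*\bigl(\alpha(u+h)\cap\lb\Res^+\rb\bigr)=\alpha(u)\cap\lb\Hilb^m_V\rb-\beta(u)\cap\iota_*\lb\Hilb^{m-c}_V\rb.
\end{equation}
For $\alpha=t^j$ we have $\beta=\sum_{i\le j-r}c_i(-F)t^{j-r-i}$, and the push-forward of \eqref{eq:alpha} to $P$ is the component of i) of dimension $d(m)-j$. Part ii) follows in the same way from \eqref{eq:minus}, with $F$ in place of $-F$.
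\end{proof}

When the curve is sufficiently ample, the residual term can be evaluated, and ii) becomes the wall crossing and duality formula. In homology this formula is known \cite{dko,ck}, and versions in Chow groups are proved in \cite{dg}. We include the deduction because the precise statement is used below.

\begin{cor}\label{cor:wall}
The difference $\cp^+(m)-\cp^-(m)$ equals $\tau_{\le d(m)}(c(-G)\cap[P])$ if $p_g(V)=0$, and vanishes if $p_g(V)>0$.
\end{cor}
\begin{proof}
Choose a curve $A$ so ample that $B:=R\mu_*\nl(A)$ is a vector bundle in degree $0$, of rank $n>0$. We apply Thm.~\ref{thm:poin} ii) to the pair $(m+[A],A)$, for which $F=B-G$ and $r=n-\chi(\ov)-d(m)$. The Hilbert scheme of $m+[A]$ is $\np(B)$, with obstruction bundle $H^2(\ov)\otimes\co$. So $\cp^+(m+[A])$ is $c(-B)\cap[P]$ if $p_g=0$, and zero otherwise. It remains to show that the residual term is $\cp^-(m)$.

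We have $\mathcal H^1(E)=(R^2\mu_*\nl)(u)$, so Serre duality gives
\[
\Res^-=\np(B)\times_P\Hilb^{k-m}_V,\qquad u+h=-u^-.
\]
Here $u^-$ is the class $u$ of the second factor, whose virtual tangent class is $T_0=G^\vee(u^-)-\chi(\ov)\cdot\co$. Let $\Omega=B^\vee(-u)-\co$ be the relative cotangent bundle of the projection $pr$ to this factor. Substituting in the definition of $T^-$ we find $T^-=T_0+\Omega^\vee-\Omega(1)$. Hence (S) yields
\[
\lb\Res^-\rb=e(\Omega(1))\cap pr^*\lb\Hilb^{k-m}_V\rb.
\]
The class $e(\Omega(1))$ has degree $(-1)^{n-1}$ on the fibres of $pr$. The total sign is $(-1)^{r+n}=(-1)^{\chi(\ov)+d(m)}$, as required.
\end{proof}

\section{Vanishing of the residual terms}
We abbreviate
\[
H:=\Hilb^m_V,\qquad H':=\Hilb^{m-c}_V,\qquad H^*:=\Hilb^{k+c-m}_V.
\]
The virtual dimension of $H$ is $d:=d(m)$, and that of $H'$ and $H^*$ is $d':=d(m-c)$. The pure relation is the vanishing of
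\[
\Delta:=\begin{cases}
\lb H\rb-c_{-r}(-E)\cap\iota_*\lb H'\rb&\text{if }r\le0,\\
\iota_*\lb H'\rb-c_r(E)\cap\lb H\rb&\text{if }r>0
\end{cases}
\]
in $A_{\min(d,d')}(H)$. It is trivially true unless $m$ is effective and $d,d'\ge0$.

The following observation applies in particular to the maps $\rho$:
\begin{itemize}
\item[(Z)] If $X=\PS\mathcal F$ for a coherent sheaf $\mathcal F$ on $P$, then $A_0(X)$ maps isomorphically onto the group $A_0$ of the image of $X$.
\end{itemize}
Indeed, the fibre over any scheme point of the image is a projective space. So points in one fibre are rationally equivalent, and every integral curve in the image lifts birationally to $X$.

Suppose that $V$ is birationally ruled over a curve $\Sigma$ of genus $q\ge1$. Let $f$ be the fibre class and $\theta$ the theta class on $P\cong\Pic^0_\Sigma$, so that $\int\theta^q=q!$. Then $\kappa_c=(c\cdot f)\theta$, and \cite[Lemma 1]{do} gives $c(-G)=\exp((m\cdot f+1)\theta)$ in cohomology. If $m\cdot f<0$, then $\Hilb^m_V$ is empty. If $m\cdot f\ge0$, then $\Hilb^{k-m}_V$ is empty, and Cor.~\ref{cor:wall} gives, as in \cite{dko},
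\begin{equation}\label{eq:ruled}
P^+_V(m)=\tau_{\le d(m)}\bigl(\exp((m\cdot f+1)\theta)\cap[P]\bigr).
\end{equation}
Recall that a surface with $\chi(\ov)<0$ is birationally ruled \cite{bhpv}. This applies when $p_g=0$ and $q\ge2$.

\begin{lem}\label{lem:nonzero}
Suppose that $p_g(V)=0$, and let $m$ be effective with $d\ge0$.
\begin{itemize}
\item[i)] If $d\ge q$, then $\rho$ is surjective, $\Hilb^{k-m}_V$ is empty, and $\cp^+(m)=c(-G)\cap[P]$.
\item[ii)] If $q=1$ and $\rho$ is not surjective, then $d=0$, and the part of $\lb H\rb$ over $L\in\rho(H)$ has degree $\operatorname{length}(R^1\mu_*\nl)_L>0$.
\item[iii)] The class $\lb H\rb$ vanishes if and only if $\cp^+(m)$ does. This happens exactly when $q=1$, $d=0$, $\rho$ is surjective, and $\det G$ is trivial.
\end{itemize}
\end{lem}
\begin{proof}
Since $p_g=0$, the closed subsets $\{h^0>0\}$ and $\{h^2>0\}$ of $P$ are disjoint. If $d\ge q$, then $\rk G=1-q+d>0$, so they cover $P$. As $P$ is connected, the second one is empty, and i) follows from Cor.~\ref{cor:wall}.

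In ii) we have $d=0$ by i). Over the open set $\{h^2=0\}$, which contains $\rho(H)$, the complex $G$ is given by a generically bijective map of bundles $G_0\to G_1$. Then $H$ is the zero scheme of a section of $G_1(1)$ on $\np(G_0)$, and by (S) the class $\lb H\rb$ is the localized Euler class. By \cite[Thm.14.4]{fu} its image in $A_0(\rho(H))$ is the divisor of the determinant. This proves ii).

By i), ii) and \eqref{eq:ruled}, we have $\cp^+(m)\ne0$ unless $q=1$, $d=0$ and $\rho$ is surjective. In that case $\Hilb^{k-m}_V$ is empty, so $\cp^+(m)=-c_1(G)\cap[P]$. Now iii) follows from (Z).
\end{proof}

Represent $F$ by a map of vector bundles $\varphi:F_0\to F_1$. Let $W^+\subset\np(F_0)$ and $W^-\subset\np(F_1^\vee)$ be the zero schemes of the sections of $F_1(1)$ and $F_0^\vee(1)$ induced by $\varphi$. Their localized Euler classes $\lb W^\pm\rb$ have dimension $q-1\pm r$, and by (S) they are independent of the resolution.

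\begin{lem}\label{lem:W}
Suppose that $p_g(V)=0$ and that $H^*$ is empty. If $\lb W^\pm\rb=0$, then $\lb\Res^\pm\rb=0$. In particular the pure relation holds for $|r|\ge q$.
\end{lem}
\begin{proof}
We have $H^2(L(-C))=0$, and hence $H^2(L)=0$, for all $L\in P$. For a sufficiently ample curve $A$ the complexes
\[
B:=R\mu_*\nl(A),\quad F_0:=R\mu_*(\nl(A)|_{P\times(A+C)}),\quad F_1:=R\mu_*(\nl(A)|_{P\times A})
\]
are therefore vector bundles in degree $0$. The restriction maps represent $G'$, $G$, $F$ as $B\to F_0$, $B\to F_1$, $F_0\to F_1$. On the smooth variety $Y:=\np(B)$ put $E_i:=F_i(u)$. The first map gives a section $v$ of $E_0$, and $H$ is the zero scheme of $\varphi v$. Since $p_g=0$, we have $T=T_Y-E_1$.

Now $\Res^+$ is the zero scheme in $Y\times_PW^+$ of the section $v\bmod\ell$ of $Q$, and $\Res^-$ is the zero scheme in $Y\times_PW^-$ of the section $\varphi v$ of $S$. Both sections remain defined when $W^\pm$ is taken as a derived zero locus. The resulting obstruction theories have tangent classes $T^\pm$, by the computation at the end of the proof of Thm.~\ref{thm:main}. So by (S) the class $\lb\Res^\pm\rb$ is obtained from $\lb W^\pm\rb$ by a flat pull-back followed by a refined Gysin map. Finally, $\lb W^+\rb$ has negative dimension for $r\le-q$, and $\lb W^-\rb$ has negative dimension for $r\ge q$.
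\end{proof}

\begin{thm}\label{thm:pg0}
Suppose that $p_g(V)=0$, that $m$ is effective, and that $d(m)\ge0$ and $d(m-c)\ge0$.
\begin{itemize}
\item[i)] If $|r|\ge q$, then the pure relation fails if and only if $\lb\Hilb^m_V\rb$ and $\lb\Hilb^{k+c-m}_V\rb$ are both nonzero.
\item[ii)] If $|r|<q$ and $V$ is birationally ruled with fibre class $f$, then it fails when $c\cdot f>0$, and holds when $c\cdot f=0$ and $C$ is connected.
\item[iii)] Let $q=1$ and $r=0$. If $\rho:H\to P$ is surjective, then the pure relation holds if and only if $\cp^-(m-c)=-c_1(F)\cap[P]$. Otherwise it holds if and only if $H^0(\oc(D))=0$ for all $D\in H$.
\end{itemize}
\end{thm}

Lemma \ref{lem:nonzero} makes the condition in i) explicit. For $q\ne1$ it says simply that $k+c-m$ is effective.

\begin{proof}
i) By Lemma \ref{lem:W} we may assume that $H^*$ is not empty. Suppose first that $r\le-q$, so that $d'\ge q$. Lemma \ref{lem:nonzero} i), applied to $k+c-m$, shows that $\lb H^*\rb\ne0$ and that $H'$ is empty. Hence $\Delta=\lb H\rb$, and the claim follows.

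Otherwise $r>0$ and $d\ge r\ge q$. Then $\rho$ is surjective, $\lb H\rb\ne0$, and $\cp^+(m)=c(-G)\cap[P]$. Since $c_i(F)=0$ for $i>r$, Cor.~\ref{cor:wall} gives
\[
\sum_{j\ge0}\rho_*(u^j\cap\Delta)=\cp^+(m-c)-\tau_{\le d'}\bigl(c(F)c(-G)\cap[P]\bigr)=\cp^-(m-c).
\]
We apply Lemma \ref{lem:nonzero} iii) to $k+c-m$. If $\lb H^*\rb\ne0$, then $\cp^-(m-c)\ne0$, and so $\Delta\ne0$. If $\lb H^*\rb=0$, then $d'=0$ and $\rho_*\Delta=0$, and so $\Delta=0$ by (Z).

ii) Put $x:=m\cdot f+1>0$, $x':=x-c\cdot f$, and $\psi(s):=\max(s,0)^q$. For $r\le0$, formulas \eqref{eq:chern} and \eqref{eq:ruled} give
\begin{align*}
\deg(u^d\cap\Delta)&=\psi(x)-\sum_{i=0}^{|r|}\psi^{(i)}(x')\frac{(x-x')^i}{i!}\\
&=\int_{x'}^x\psi^{(|r|+1)}(s)\frac{(x-s)^{|r|}}{|r|!}\,ds.
\end{align*}
Taylor's formula applies because $\psi^{(|r|)}$ is locally Lipschitz for $|r|<q$. For $r>0$ the degree of $u^{d'}\cap\Delta$ is the same expression with $x$ and $x'$ interchanged. The function $\psi^{(|r|+1)}$ vanishes for $s<0$ and is positive for $s>0$. Hence $\Delta\ne0$ whenever $x'<x$.

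Now let $C$ be connected with $c\cdot f=0$. Then $H^*$ is empty, and $C$ is supported in the fibre over one point $y\in\Sigma$. The bundle $\nl$ is the product of a line bundle on $V$ with the pull-back of a Poincar\'e bundle $\mathcal N$ of $\Sigma$. By the projection formula, the sheaves $F^i:=\mathcal H^i(F)$ are iterated extensions of the line bundle $\mathcal N_y:=\mathcal N|_{P\times\{y\}}$. Thus $W^+=\np(F^0)$, with obstruction bundle $F^1(1)$. Setting $\zeta:=c_1(\mathcal N_y(1))$, we have
\[
\lb W^+\rb=\zeta^{\rk F^1}\cap[W^+],\qquad\zeta^{\rk F^0}=0.
\]
So $\lb W^+\rb=0$ for $r\le0$. Dually, $\lb W^-\rb=0$ for $r\ge0$. We conclude by Lemma \ref{lem:W}.

iii) Suppose that $\rho$ is surjective. Then $\Hilb^{k-m}_V$ is empty, and Cor.~\ref{cor:wall} gives
\[
\sum_{j\ge0}\rho_*(u^j\cap\Delta)=-c_1(F)\cap[P]-\cp^-(m-c).
\]
So the condition is necessary, and for $d=0$ it is sufficient by (Z). Let $d>0$ and assume the condition. Then $H^*$ is empty, since otherwise $\cp^-(m-c)$ would have the component $\pm[P]$ by Lemma \ref{lem:nonzero} i). Hence $c_1(F)=0$, and $\det\varphi$ is a section of a trivial line bundle. It follows that $W^+$ is empty or surjects onto $P$. The zero-cycle $\lb W^+\rb$ has image $-c_1(F)\cap[P]=0$, so it vanishes by (Z), and Lemma \ref{lem:W} applies.

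Suppose finally that $\rho$ is not surjective. If $H^0(\oc(D))=0$ for all $D$, then $\Res^+$ is empty. Conversely, assume $\Delta=0$ and let $L\in\rho(H)$. By Lemma \ref{lem:nonzero} ii), $L(-C)$ is effective, and $\mathcal H^1(G')$ and $\mathcal H^1(G)$ have the same finite length at $L$. Near $L$ these are the only cohomology sheaves of $G'$ and $G$, so there is an exact sequence
\[
0\to\mathcal H^0(F)\to\mathcal H^1(G')\to\mathcal H^1(G)\to\mathcal H^1(F)\to0.
\]
The first term is torsion free, hence zero. Comparing lengths, the last term vanishes too. So $F$ is acyclic at $L$, and $H^0(L|_C)=0$.
\end{proof}

We turn to surfaces with $p_g>0$. Call an effective divisor \emph{special} if it is contained in a canonical divisor, and call a class special if it is represented by such a divisor. The next lemma is a cycle-theoretic form of the known computation of the Poincar\'e invariants \cite{dko,ck}; see also \cite{dg}.

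\begin{lem}\label{lem:special}
Suppose that $p_g(V)>0$, and let $\sigma:V\to V_0$ be the minimal model. Every special class $m$ has $d(m)\le0$. We have $\lb H\rb\ne0$ if and only if $m$ is special and $d(m)=0$. In this case $\sigma_*$ identifies $H$ with a Hilbert scheme of $V_0$, preserving the virtual class, and:
\begin{itemize}
\item[i)] In Kodaira dimension $0$ or $2$, $\lb H\rb$ is the class of a point, up to sign.
\item[ii)] In Kodaira dimension $1$, let $w:V_0\to\Sigma$ be the elliptic fibration and $M:=\omega_\Sigma\otimes(R^1w_*\co)^\vee$. Then $H$ is a disjoint union of symmetric products $\Sigma^{(z)}$, with virtual classes $(-1)^zc_z(M^{[z]})$ of degree $(-1)^z\binom{\deg M}{z}$. If $\chi(\ov)>0$, there is only one component.
\end{itemize}
Here $M^{[z]}$ is the bundle with fibre $H^0(M|_Z)$ at $Z\in\Sigma^{(z)}$.
\end{lem}
\begin{proof}
Over $\{h^2=0\}\subset P$ we can write $G$ as $G_0\to G_1$. This presents the open set of non-special divisors as a zero scheme in $\np(G_0)$, with tangent class $T+p_g\cdot\co$. By (S), $\lb H\rb$ restricts to zero there. So it is supported on the special divisors.

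Let $K_0=D_1+D_2$ be a canonical divisor of $V_0$, with $D_i\ge0$ and $D_1\cdot D_2\le0$. Since $K_0$ is nef, $D_i^2\ge-D_1\cdot D_2\ge0$. By the Hodge index theorem $D_1\cdot D_2=0$, and either one of the $D_i$ is zero or $D_1^2=D_2^2=0$. In particular special classes on $V_0$ have $d\le0$.

Write $m=\sigma^*m_0+\sum l_i[X_i]$, where the $X_i$ are the total transforms of the exceptional curves. Then $d(m)=d(m_0)-\sum l_i(l_i-1)/2$. If $m$ is special, so is $m_0$. Hence $d(m)\le0$, and equality forces $d(m_0)=0$ and $l_i\in\{0,1\}$. In that case $R\sigma_*\co(\sum l_iX_i)=\co$, so $m$ and $m_0$ have the same complex $G$. They therefore have the same Hilbert scheme and, by (S), the same virtual class. We may now assume that $V=V_0$, and that $m$ is special with $d(m)=0$.

In Kodaira dimension $0$ or $2$ the above shows that $m=0$ or $m=k$. The scheme $\Hilb^0_V$ is an unobstructed point. The zero-cycle $\lb\Hilb^k_V\rb$ is supported on the projective space $|\kv|$, and has degree $(-1)^{\chi(\ov)}$ by Cor.~\ref{cor:wall}.

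In Kodaira dimension $1$ we have $m^2=m\cdot k=0$. We use standard facts on elliptic surfaces \cite{bhpv}. Let $n_i\Phi_i$ be the multiple fibres, so that $\kv=w^*M\otimes\co(\sum(n_i-1)\Phi_i)$. By Zariski's lemma every $D\in H$ has the form $w^*Z+\sum a_i\Phi_i$, with $Z\ge0$ and $0\le a_i<n_i$. Since $\co_{\Phi_i}(\Phi_i)$ has order exactly $n_i$, we have $Rw_*\co(\sum a_i\Phi_i)=Rw_*\co$. It follows that $Rw_*\co_D(D)=Rw_*\co\otimes\co_Z(Z)$, and hence
\[
H^0(\co_D(D))=H^0(\co_Z(Z)),\qquad H^1(\co_D(D))=H^0(M|_Z)^\vee.
\]
The same computation holds in families. So each choice of $z=\deg Z$ and $(a_i)$ giving the class $m$ yields a smooth component $\Sigma^{(z)}$, with obstruction bundle $(M^{[z]})^\vee$. If $D$ is special, then $H^0(M(-Z))\ne0$. Thus $z\le\deg M$, and the component of $D$ has nonzero virtual degree.

If $\chi(\ov)>0$, then $\Pic^0_V=w^*\Pic^0_\Sigma$. Restriction to $\Phi_i$ then shows that $m$ determines the $a_i$, and hence also $z$.
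\end{proof}

We will use the following theorem of Collino \cite[Thm.1]{co}: for a smooth connected projective curve $\Sigma$, the addition of a point induces an injection $A_*(\Sigma^{(z)})\to A_*(\Sigma^{(z+1)})$. Since high symmetric products are projective bundles over the Jacobian, it implies that $A_0(\Sigma^{(z)})\to A_0(\Pic^z_\Sigma)$ is injective.

\begin{thm}\label{thm:pg}
Suppose that $p_g(V)>0$, that $m$ is effective, and that $d(m)\ge0$ and $d(m-c)\ge0$.
\begin{itemize}
\item[i)] If $r<0$, then the pure relation fails if and only if $m$ is special.
\item[ii)] If $r>0$, then it fails if and only if $\cp^+(m-c)\ne0$. For $\chi(\ov)>0$ this means that $m-c$ is special.
\item[iii)] If $r=0$ and $\chi(\ov)>0$, then it fails if and only if $\cp^+(m)\ne\cp^+(m-c)$.
\end{itemize}
\end{thm}
\begin{proof}
We use Lemma \ref{lem:special} throughout. Note that for $\chi(\ov)>0$ a nonzero virtual class has nonzero degree.

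In i) we have $d'>0$. So $\lb H'\rb=0$ and $\Delta=\lb H\rb$.

In ii) we have $d>0$. So $m$ is not special and $\Delta=\iota_*\lb H'\rb$, which vanishes unless it is a zero-cycle. The sets $\{h^0>0\}$ and $\{h^2>0\}$ are disjoint, and they cover $P$ because $\chi(\ov)+d>0$. Hence $\rho$ is surjective, and the claim follows from (Z).

In iii) the pure relation clearly implies $\cp^+(m)=\cp^+(m-c)$. Assume this equality. Comparing degrees, we may suppose that $\lb H\rb$ and $\lb H'\rb$ are both nonzero. In Kodaira dimension $0$ or $2$ they are points with the same sign. Their images in the abelian variety $P$ are rationally equivalent, hence equal, so the two points lie in one linear system. In Kodaira dimension $1$ we have $H=\Sigma^{(z)}$ and $P=\Pic^z_\Sigma$, and Collino's theorem applies.
\end{proof}

\section{Connection with the higher type relations of Ozsv\'ath and Szab\'o}
Let $C$ be a smooth connected projective curve of genus $g$, and let $n$ be an integer. We consider all surfaces $V\supset C$ and all classes $m$ with $m\cdot c=n$, so that $r=n+1-g$.

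In our notation, two of the results of \cite{os2} read as follows. If $0\le n\le g-1$ and $c^2<2-2g$, then the Seiberg-Witten invariant of $m$ is the sum of a reducible part, determined by the invariant of $m-c$, and of an irreducible part. If $g>0$ and $n\le g-1$, then every insertion from $C$ of real degree greater than $2n$ in the invariant of $m$ can be traded for some insertion in the invariant of $m-c$.

Thm.~\ref{thm:main} i) is an analog of the first result for cycle classes, although we do not claim that the summands correspond individually. The second result has a sharp counterpart. Choose the base point $p$ on $C$, put $J:=\Pic^n_C$, and let $F_C$ be the derived direct image on $J$ of the Poincar\'e bundle normalized at $p$. Then $F$ is the pull-back of $F_C$ under the restriction map $P\to J$.

\begin{thm}\label{thm:all}
For $\alpha,\beta\in A^*(J)[t]$ the following are equivalent:
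\begin{itemize}
\item[i)] For every surface $V\supset C$ and every class $m$ with $m\cdot c=n$,
\[
\alpha(u)\cap\lb\Hilb^m_V\rb=\beta(u)\cap\iota_*\lb\Hilb^{m-c}_V\rb.
\]
\item[ii)] $\beta(t)=\alpha(t)\,e_t(-F_C)$.
\end{itemize}
The same holds in integral homology for $\alpha,\beta\in H^*(J,\nz)[t]$. There ii) reads $\beta(t)=\alpha(t)\,t^{-r}\exp(\theta/t)$, where $\theta$ is the theta class of $J$.
\end{thm}
\begin{proof}
Assume ii). By \eqref{eq:alpha} it suffices to show that $\alpha(u+h)$ vanishes on $\Res^+$. For $n<0$ this scheme is empty, so let $n\ge0$. Taking the divisor of $\ell$ defines a morphism $\Res^+\to C^{(n)}$ over $J$. Here $C^{(n)}$ is the scheme of lines in $H^0(F_C)$, and its tautological class $\eta$ pulls back to $u+h$ because $E=F(u)$. We show that $\alpha(\eta)=0$.

The variety $C^{(n)}$ has the expected dimension. So the push-forward of $\eta^j\alpha(\eta)\cap[C^{(n)}]$ to $J$ is the coefficient of $t^{-1}$ in $t^j\alpha(t)e_t(-F_C)=t^j\beta(t)$. This is zero for all $j\ge0$. Adding a large multiple of $p$ embeds $C^{(n)}$ in a symmetric product which is a projective bundle over $J$, and whose tautological class restricts to $\eta$. By the projective bundle theorem, $\alpha(\eta)\cap[C^{(n)}]$ maps to zero there. Collino's theorem now gives $\alpha(\eta)=0$. In homology the corresponding injectivity follows from Macdonald's description of the cohomology of symmetric products \cite{mac}.

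Assume i). For $s>0$ let $V$ be a geometrically ruled surface over $C$, containing $C$ as a section with $c^2=-s$. Put $m:=c+(n+s)f$. Then $m\cdot c=n$, the map $P\to J$ is an isomorphism, and $\rk G'=r+s$. Both $\Hilb^{k-m}_V$ and $\Hilb^{k+c-m}_V$ are empty. So by Cor.~\ref{cor:wall}, $\rho_*(u^j\cap\lb\Hilb^m_V\rb)$ is the coefficient of $t^{-1}$ in $t^je_t(-G)$, and likewise for $m-c$ and $G'$. Multiply i) by $u^j$ for all $j\ge0$ and push forward to $J$. We find that
\[
\bigl(\alpha(t)e_t(-F_C)-\beta(t)\bigr)\,e_t(-G')
\]
contains no negative powers of $t$. For large $s$ it contains only negative powers, so it is zero. Since $e_t(-G')$ is invertible, ii) follows.
\end{proof}

For instance, $\alpha=t^{n+1}$ is admissible for every $n\ge-1$, and gives the relation
\[
u^{m\cdot c+1}\cap\lb\Hilb^m_V\rb=\Bigl(\sum_{i=0}^g\frac{\kappa_c^i}{i!}\,u^{g-i}\Bigr)\cap\iota_*\lb\Hilb^{m-c}_V\rb
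\]
in homology. On the other hand $\theta^g\ne0$. So ii) has a solution with $\alpha=1$ only for $n<0$, and a solution with $\beta=1$ only for $n>2g-2$. These are the two ranges of \cite{do}. For every other degree $n$ there is a surface containing $C$ on which the residual term of Thm.~\ref{thm:main} cannot be omitted.

\begin{thebibliography}{BHPV}
\bibitem[BHPV]{bhpv} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.
\bibitem[CK]{ck} H.-L.~Chang, Y.-H.~Kiem, \emph{Poincar\'e invariants are Seiberg-Witten invariants}, Geom. Topol. 17 (2013), 1149--1163.
\bibitem[CL]{cl} H.-L.~Chang, J.~Li, \emph{Gromov-Witten invariants of stable maps with fields}, arXiv:1101.0914.
\bibitem[CJR]{cjr} Q.~Chen, F.~Janda, Y.~Ruan, \emph{The logarithmic gauged linear sigma model}, arXiv:1906.04345.
\bibitem[Co]{co} A.~Collino, \emph{The rational equivalence ring of symmetric products of curves}, Illinois J. Math. 19 (1975), 567--583.
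\bibitem[DG]{dg} E.~Dominguez, A.~Gholampour, \emph{Virtual cycles of 3-term complexes and the Hilbert schemes of surfaces}, arXiv:2606.29542.
\bibitem[DKO]{dko} M.~D\"urr, A.~Kabanov, Ch.~Okonek, \emph{Poincar\'e invariants}, Topology 46 (2007), 225--294.
\bibitem[DO]{do} M.~D\"urr, Ch.~Okonek, \emph{Relations for virtual fundamental classes of Hilbert schemes of curves on surfaces}, arXiv:math/0408130.
\bibitem[EG]{eg} D.~Edidin, W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998), 595--634.
\bibitem[Fu]{fu} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem[GT]{gt} A.~Gholampour, R.~P.~Thomas, \emph{Degeneracy loci, virtual cycles and nested Hilbert schemes II}, arXiv:1902.04128.
\bibitem[Mac]{mac} I.~G.~Macdonald, \emph{Symmetric products of an algebraic curve}, Topology 1 (1962), 319--343.
\bibitem[Man]{ma} C.~Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. 21 (2012), 201--245.
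\bibitem[Oh]{oh} J.~Oh, \emph{Virtual cycles on projective completions and quantum Lefschetz formula}, arXiv:2202.10238.
\bibitem[OT]{ot} J.~Oh, R.~P.~Thomas, \emph{Quantum Lefschetz without curves}, arXiv:2403.01011.
\bibitem[OS1]{os1} P.~Ozsv\'ath, Z.~Szab\'o, \emph{The symplectic Thom conjecture}, Ann. of Math. 151 (2000), 93--124.
\bibitem[OS2]{os2} P.~Ozsv\'ath, Z.~Szab\'o, \emph{Higher type adjunction inequalities in Seiberg-Witten theory}, arXiv:math/0005268.
\bibitem[STV]{stv} T.~Sch\"urg, B.~To\"en, G.~Vezzosi, \emph{Derived algebraic geometry, determinants of perfect complexes, and applications to obstruction theories for maps and complexes}, J. Reine Angew. Math. 702 (2015), 1--40.
\bibitem[Si]{si} B.~Siebert, \emph{Virtual fundamental classes, global normal cones and Fulton's canonical classes}, in: Frobenius manifolds, Aspects Math. E36, Vieweg, 2004, 341--358.
\end{thebibliography}
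\end{document}
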